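\documentclass[fleqn]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,natbib,enumitem}
\usepackage[colorlinks]{hyperref}
\newtheorem{Theorem}{Theorem}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Example}{Example}
\newtheorem{Assumption}{Assumption}
\newtheorem*{Abstract}{Abstract}
\newcommand{\E}{\mathrm E}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cD}{\mathcal D}
\newcommand{\nd}{\mathsf n}
\newcommand{\negl}{O(n^{-\infty})}
\newcommand{\step}[1]{\medskip\noindent\emph{#1}}
\allowdisplaybreaks

\title{Bernstein-von-Mises theorems for linear models with non-Gaussian time series errors and untruncated Bernstein-Gamma priors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{Abstract}
We study the posterior of the coefficients of a linear model with stationary errors when a Bernstein-Gamma prior on the spectral density is updated with Whittle's likelihood. A Bernstein-von-Mises theorem is known for Gaussian errors, a continuously differentiable spectral density, designs of order $n$, and a prior truncated to a Lipschitz ball with known bounds. We prove the theorem for the untruncated prior, for non-Gaussian errors including all linear processes with four moments, for positive spectral densities that are H\"older continuous of any order, and for every design whose information diverges. H\"older continuity cannot be replaced by continuity: the theorem can fail for Gaussian errors with absolutely summable autocovariances. For the truncated prior, ergodic errors with finite variance suffice. Finally, the posterior covariance is asymptotically correct for all spectral densities if and only if the leverages at both ends of the sample vanish.
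\end{Abstract}

\textbf{MSC2020 subject classification:} 62M10, 62M15, 62G20, 62F15.

\section{Introduction}
Bernstein polynomial priors combined with Whittle's likelihood are a standard tool for Bayesian spectral estimation \citep{CGR,MKM}. Their early theory rests on the contiguity of Whittle's measure and the true law of a Gaussian series. \citet{Tang} proved consistency without Gaussianity, for a prior restricted to a Lipschitz ball, but obtained no rates.

In a regression with time series errors the spectral density is a nuisance parameter. Frequentist estimators that adapt to it have a long history, see \citet{Hannan} and \citet{HR}. The Bayesian counterpart, and the closest work to ours, is the Bernstein-von-Mises (BvM) theorem of \citet{KMMT}. It requires Gaussian errors whose autocovariances satisfy $\sum_j j^a|\gamma_0(j)|<\infty$ for some $a>1$, and a design whose Gram matrix has all eigenvalues of order $n$. It also requires the prior to be conditioned on bounds for the spectral density and its Lipschitz constant that are valid for the unknown truth. That paper raises the non-Gaussian case as a problem, and conjectures that a Noether-type condition decides whether the posterior covariance is correct.

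Theorem~\ref{thm:main} below removes the truncation and Gaussianity, covers the whole range $a>0$, and imposes no growth restriction on the design. It also gives posterior contraction in the sup-norm, which to our knowledge was available for these priors only after truncation. One might hope that continuity and positivity of the spectral density suffice. Theorem~\ref{thm:counter} shows that they do not, even if $\sum_j|\gamma_0(j)|<\infty$. Theorem~\ref{thm:trunc} treats the truncated prior under ergodicity alone. Theorem~\ref{thm:second} shows that Noether's condition is sufficient for a correct posterior covariance and identifies the weaker condition that is also necessary.

The main difficulty is that the posterior of the coefficients may depend on the spectral density at single frequencies, about which Hellinger rates say too little when smoothness is low. Sup-norm contraction needs special arguments in general \citep{Castillo}. We show that a posterior draw nearly maximises the likelihood under local changes of its Bernstein coefficients, and deduce local energy estimates modelled on Caccioppoli's inequality for elliptic equations. Changes of variables in the prior are a familiar device in semiparametric BvM theory \citep{CR,Rosa}. Ours use the quasi-invariance of the Gamma process \citep{TVY} and sparse approximation by moment matching, as in \citet{GvdV} and \citet{Rousseau}.

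Section~\ref{sec:model} describes the model and states the results. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and the other theorems in Section~\ref{sec:other}. Section~\ref{sec:disc} lists what remains open, and Appendix~\ref{sec:tech} contains technical lemmas.

\section{Semiparametric model and Bernstein-von-Mises theorems}\label{sec:model}
\emph{Notation:} $\|\cdot\|$ is the Euclidean or operator norm and $\|\cdot\|_F$ the Frobenius norm. Put $\Lambda=\log n$. The constants $c,C>0$ may change from line to line. We write $A\lesssim B$ for $A\le CB$, $A\asymp B$ for $A\lesssim B\lesssim A$, and $A\lessapprox B$ for $A\le C\Lambda^CB$. A quantity is $\negl$ if it decays faster than every power of $n$.

\subsection{Linear model with nonparametric time series errors}
We observe $Z_n=X_n\theta_0+\mathbf e_n$, where $\mathbf e_n=(e_1,\dots,e_n)^T$ is a segment of a weakly stationary mean zero series with law $P_0$, spectral density $f_0$ and autocovariances $\gamma_0(j)=\int_{-\pi}^{\pi}f_0(\omega)e^{ij\omega}d\omega$. Let $\Sigma_n$ be the covariance matrix of $\mathbf e_n$.

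\begin{Assumption}\label{ass:X}
The design $X_n\in\mathbb R^{n\times r}$ is deterministic and has rank $r$ for large $n$, with $r$ fixed.
\end{Assumption}

\begin{Assumption}\label{ass:e}
\begin{enumerate}[label=(\alph*)]
\item $f_0$ is strictly positive and H\"older continuous of some order $a\in(0,1)$.
\item $\Var(\mathbf e_n^TA\mathbf e_n)\le C\|A\|_F^2$ for all $n$ and all symmetric matrices $A$.
\item $\sup_{b_1^2+b_2^2=1}P_0\big(|n^{-1/2}\sum_{t=1}^n(b_1+b_2(-1)^t)e_t|\le 1/n\big)\to0$.
\end{enumerate}
\end{Assumption}

If $f_0>0$, part (a) follows from $\sum_j|j|^a|\gamma_0(j)|<\infty$. Part (c) follows from a joint central limit theorem at the frequencies $0$ and $\pi$. A condition of this kind is needed because, without truncation, a Fourier coefficient equal to zero at one of these frequencies can make the posterior improper.

\begin{Example}[Linear processes]\label{ex:lin}
Let $e_t=\sum_{j\in\mathbb Z}\psi_j\varepsilon_{t-j}$ satisfy (a), with i.i.d.\ centred innovations having a finite fourth moment. Discrete innovations are allowed, and Gaussian series are a special case. Write $\mathbf e_n=\Psi\varepsilon$. Then $\|\Psi\|\lesssim1$ and $\|\Psi^TA\Psi\|_F\lesssim\|A\|_F$, which gives (b). If $b_n\in\mathbb R^n$ satisfies $\|b_n\|\asymp1$ and $\|b_n\|_\infty\to0$, the coefficient of each innovation in $b_n^T\mathbf e_n$ is at most $\|b_n\|_\infty\sum_{|j|\le m}|\psi_j|+C(\sum_{|j|>m}\psi_j^2)^{1/2}$ for every $m$. By Lindeberg's theorem $b_n^T\mathbf e_n$ is asymptotically normal, which gives (c).
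\end{Example}

For nonlinear series, (b) holds under (a) whenever the fourth order cumulants are stationary and absolutely summable.

\subsection{Pseudo-likelihood and prior specification}
Let $F_n$ be the orthogonal real Fourier matrix. Its first row is $n^{-1/2}(1,\dots,1)$. For $1\le j<n/2$, rows $2j$ and $2j+1$ are the normalised cosine and sine at frequency $2\pi j/n$. For even $n$ the last row has entries $n^{-1/2}(-1)^s$. Row $t$ thus belongs to the frequency $\pi x_t$, where $x_t=2\lfloor t/2\rfloor/n$. Put
\[
\tilde Z_n=F_nZ_n,\qquad \tilde X_n=F_nX_n,\qquad D_n(f)=\operatorname{diag}\big(2\pi f(\pi x_t)\big)_{t\le n}.
\]
Whittle's likelihood is the density of $N_n(\tilde X_n\theta,D_n(f))$ at $\tilde Z_n$. The Bernstein-Gamma prior is the law of
\[
f(\omega)=\sum_{j=1}^k\Phi(I_{j,k})\,b(\omega/\pi\,|\,j,k-j+1),\qquad I_{j,k}=\big((j-1)\pi/k,\,j\pi/k\big].
\]
Here $b$ is the Beta density, $k\sim p$, and $\Phi$ is an independent Gamma process on $[0,\pi]$ with L\'evy intensity $\alpha(\omega)z^{-1}e^{-\beta(\omega)z}\,dz\,d\omega$ and total mass $|\Phi|$. The parameters $\theta$ and $f$ are a priori independent. We write $\Pi$ for the prior and $\Pi_n$ for the pseudo-posterior.

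\begin{Assumption}\label{ass:theta}
Either the prior on $\theta$ is flat, or $\lambda_{\min}(X_n^TX_n)\to\infty$ and the prior has a bounded density that is continuous and positive at $\theta_0$.
\end{Assumption}

\begin{Assumption}\label{ass:prior}
The functions $\alpha,\beta$ are bounded and bounded away from zero, and $ce^{-Cj\log j}\le p(j)\le Ce^{-cj}$ for all $j\ge1$.
\end{Assumption}

Assumption~\ref{ass:prior} is the same as in \citet{KMMT}. Assumption~\ref{ass:theta} needs no prior moments.

\subsection{Bernstein-von-Mises results}
With $D_{n,0}=D_n(f_0)$, let $V_{W;n}=(\tilde X_n^TD_{n,0}^{-1}\tilde X_n)^{-1}$ and $\hat\theta_{W;n}=V_{W;n}\tilde X_n^TD_{n,0}^{-1}\tilde Z_n$.

\begin{Theorem}\label{thm:main}
Under Assumptions~\ref{ass:X}--\ref{ass:prior} the posterior is proper with probability tending to one, and
\begin{equation}\label{eq:bvm}
\delta_{\mathrm{TV}}\big[\Pi_n(\theta\in\cdot),\,N_r(\hat\theta_{W;n},V_{W;n})\big]\to0\quad\text{in $P_0$-probability.}
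\end{equation}
Moreover, $\Pi_n(\|f-f_0\|_\infty>n^{-c})\to0$ in $P_0$-probability for some $c=c(a)>0$.
\end{Theorem}

The prior does not depend on $a$. The next theorem shows that mere short memory is not enough.

\begin{Theorem}\label{thm:counter}
Let $p(k)\propto e^{-k}$, let $\alpha,\beta$ be as in Assumption~\ref{ass:prior}, and give $\theta$ the flat prior. There are a Gaussian series with $\sum_j|\gamma_0(j)|<\infty$ and $1/2\le2\pi f_0\le3/2$, and designs with $r=4$, bounded entries and $X_n^TX_n=nI$, for which \eqref{eq:bvm} is false.
\end{Theorem}

Let $\|f\|_L$ be the sum of the sup-norm and the Lipschitz constant of $f$, and let $\mathcal C_{\tau_0,\tau_1}=\{f\in C^1:f\ge\tau_0,\ \|f\|_L\le\tau_1\}$ with $\tau_0>0$.

\begin{Theorem}\label{thm:trunc}
Let Assumptions~\ref{ass:X}, \ref{ass:theta} and \ref{ass:prior} hold, with the prior on $f$ conditioned on $\mathcal C_{\tau_0,\tau_1}$. Let $\{e_t\}$ be strictly stationary and ergodic with finite variance, $\min f_0>\tau_0$ and $\|f_0\|_L<\tau_1$. Then \eqref{eq:bvm} holds.
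\end{Theorem}

This contains Theorem~1 of \citet{KMMT}. The condition on $\tau_1$ is stated there as $\max f_0<\tau_1$, but the prior mass bound in that proof uses $\|f_0\|_L<\tau_1$.

\subsubsection{Asymptotic second-order correctness}
Let $V_{0;n}$ be the covariance matrix of $\hat\theta_{W;n}$ under $P_0$. Following \citet{KMMT}, we speak of second-order correctness if $V_{W;n}^{-1/2}V_{0;n}V_{W;n}^{-1/2}\to I$. Let $\ell_{t,n}$ be the $t$th diagonal entry of $X_n(X_n^TX_n)^{-1}X_n^T$. Noether's condition is $\max_t\ell_{t,n}\to0$. Consider the weaker condition
\begin{equation}\label{eq:lev}
\ell_{t,n}+\ell_{n+1-t,n}\to0\quad\text{for each fixed }t.
\end{equation}

\begin{Theorem}\label{thm:second}
Let Assumption~\ref{ass:X} hold, and consider continuous positive $f_0$.
\begin{enumerate}[label=(\alph*)]
\item Second-order correctness holds for all such $f_0$ if and only if \eqref{eq:lev} holds. Otherwise it fails for some autoregressive spectral density.
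\item Under \eqref{eq:lev}, the normal law in \eqref{eq:bvm} may be replaced by the one with covariance $(X_n^T\Sigma_n^{-1}X_n)^{-1}$ centred at the generalised least squares estimator.
\item $V_{W;n}^{-1/2}(\hat\theta_{W;n}-\theta_0)\to N_r(0,I)$ in law for Gaussian errors under \eqref{eq:lev}, and for the linear processes of Example~\ref{ex:lin} under Noether's condition.
\end{enumerate}
\end{Theorem}

In the situation of (c), \eqref{eq:bvm} implies that equal-tailed credible intervals for the coefficients have nominal asymptotic coverage.

\begin{Example}[Trends]
Polynomial trends of any fixed degree, rescaled or not, with or without seasonal dummies, satisfy Noether's condition. For the regressor $2^t$, Theorem~\ref{thm:main} applies but \eqref{eq:lev} fails. A dominating regressor value in the middle of the sample does not affect \eqref{eq:lev}.
\end{Example}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}
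It suffices to treat the flat prior. Indeed, for a prior density $\pi_\theta$ the posterior has density $\pi_\theta(\theta)/\int\pi_\theta\,d\Pi_n^{\rm flat}$ with respect to the flat posterior $\Pi_n^{\rm flat}$. By \eqref{eq:bvm} and $\lambda_{\min}(X_n^TX_n)\to\infty$, the flat posterior concentrates at $\theta_0$. Since $\pi_\theta$ is bounded, and continuous and positive at $\theta_0$, the two joint posteriors merge in total variation.

From now on $f$ stands for the function $x\mapsto2\pi f(\pi x)$ on $[0,1]$, likewise for $f_0$, and $f_t=f(x_t)$. An index $t$ is said to lie in a subset $I$ of $[0,1]$ if $x_t$ does, and $n_I$ is the number of such indices. With $d=k-1$ and $B_i(x)=B_{i,d}(x)=\binom di x^i(1-x)^{d-i}$ we have
\[
f=Bv:=\sum_{i=0}^dv_iB_i,\qquad v_i=2\pi k\,\Phi(I_{i+1,k}).
\]
The natural length scales of such polynomials are
\[
w(x)=\sqrt{x(1-x)/k}+1/k,\qquad\varrho(x)=\min\{w(x),x(1-x)\}.
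\]
Put $y=F_n\mathbf e_n$, $\sigma_t^2=\E y_t^2$ and $\xi_t=y_t^2-\sigma_t^2$. For deterministic $b_t$, Assumption~\ref{ass:e} gives
\begin{equation}\label{eq:mom}
\Var\Big(\sum_tb_ty_t\Big)+\Var\Big(\sum_tb_t\xi_t\Big)\lesssim\sum_tb_t^2,\qquad\sigma_t^2\asymp1.
\end{equation}
Also $|\sigma_t^2-f_0(x_t)|\lesssim n^{-a}$, because $\sigma_t^2$ is an average of $f_0$ against a kernel bounded by $C\min\{n,n^{-1}(x-x_t)^{-2}\}$.

The matrix $U=\tilde X_n(X_n^TX_n)^{-1/2}$ has orthonormal columns, and we write $U_t^T$ for its rows. With $h=(X_n^TX_n)^{1/2}(\theta-\theta_0)$, put
\[
\cL(h,f)=\sum_t\Big(\log f_t+\frac{(y_t-U_t^Th)^2}{f_t}\Big),\qquad m(f)=\int e^{-\cL(h,f)/2}dh.
\]
The posterior of $f$ is proportional to $m(f)\Pi(df)$. Gaussian integration gives, for every $h$,
\begin{equation}\label{eq:mlow}
2\log m(f)\ge-\cL(h,f)+r\log\min_tf_t.
\end{equation}
Given $f$, the posterior of $h$ is $N(\mathcal I_f^{-1}s_f,\mathcal I_f^{-1})$, where $\mathcal I_f=\sum_tU_tU_t^T/f_t$ and $s_f=\sum_tU_ty_t/f_t$. For $f=f_0$ this is the normal law in \eqref{eq:bvm}, and $s_{f_0}=O_P(1)$. Fix
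\[
\epsilon=a/100,\qquad k_0=n^{\epsilon/10},\qquad\eta=k_0^{-a/2}.
\]
The theorem follows once we show that, with probability tending to one, the posterior gives mass $1-o(1)$ to the set where
\begin{equation}\label{eq:goal}
\|f-f_0\|_\infty^2+\|s_f-s_{f_0}\|^2\lessapprox\eta .
\end{equation}
All inequalities below are for large $n$.

\subsection{Global posterior contraction}
Put $V=nk(1+|\Phi|)$, $\delta=\min\{1,\inf_{1/n\le x\le1-1/n}f(x)\}$ and $\bar f=\max(f,\delta)$. Thus $\bar f_t=f_t$ unless $x_t\in\{0,1\}$.

\begin{Lemma}\label{lem:end}
With probability tending to one, for all $(k,\Phi)$,
\[
2\log m(f)\le-\min_h\cL(h,\bar f)+C\log(V/\delta).
\]
\end{Lemma}
\begin{proof}
Let $\mu_0=U_1^TU_n/\|U_1\|^2$, with $\mu_0=0$ if $U_1=0$. By Assumption~\ref{ass:e}(c) we may assume $\|y\|\le n$, $|y_1|\ge1/n$ and, for even $n$, $|y_n|\ge1/n$ and $|y_n-\mu_0y_1|\ge1/n$.

Write $\nd(\cdot\,;\Gamma)$ for the centred normal density and $S=\{t:f_t\le\delta/2\}$, so that $x_t\in\{0,1\}$ for $t\in S$. For $t\in S$ we have $\nd(z;f_t)\lesssim\nd(z;\bar f_t)\nd(z;2f_t)$. For the other $t$ with $x_t\in\{0,1\}$ we have $\nd(z;f_t)\le\sqrt2\,\nd(z;\bar f_t)$. The minimiser $\hat h$ of $\cL(\cdot,\bar f)$ satisfies $\|\hat h\|^2\le R:=Vn^2/\delta$, so
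\[
\cL(h,\bar f)-\cL(\hat h,\bar f)\ge\|h-\hat h\|^2/V\ge\|h\|^2/(2R)-1.
\]
Integrating over $h$ gives
\[
m(f)\lesssim R^{r/2}e^{-\cL(\hat h,\bar f)/2}\,\nd(y_S;\Gamma),\qquad\Gamma=2\operatorname{diag}(f_t)_{t\in S}+2R\,(U_s^TU_t)_{s,t\in S}.
\]
It remains to show $\nd(y_S;\Gamma)\lesssim n^2$. If $S$ has one element, use $\nd(z;\cdot)\le1/|z|$. If $S=\{1,n\}$, put $\mu=\Gamma_{12}/\Gamma_{11}$ and factorise the density as $\nd(y_1;\Gamma_{11})\nd(y_n-\mu y_1;\varsigma^2)$, where $\varsigma^2=\Gamma_{22}-\Gamma_{12}^2/\Gamma_{11}\ge\Gamma_{11}|\mu||\mu_0-\mu|$. If $|y_n-\mu y_1|\ge1/(2n)$, both factors are $O(n)$. Otherwise $|\mu y_1|$ and $|(\mu_0-\mu)y_1|$ are at least $1/(2n)$. The product is then at most $Cn|y_1|\Gamma_{11}^{-1}e^{-y_1^2/(2\Gamma_{11})}\lesssim n/|y_1|\le n^2$.
\end{proof}

The next lemma uses only \eqref{eq:mom} and Assumption~\ref{ass:e}(c), and it is uniform over designs with given $r$. Put $\cD(f)=\sum_t\min\{1,(f_t-\sigma_t^2)^2\}$.

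\begin{Lemma}\label{lem:global}
Let $g$ be a deterministic Bernstein polynomial with $k_1\le n$ coefficients, all $\asymp1$, and let $R_n=n^{0.98}-\log p(k_1)+\sum_t(g_t-\sigma_t^2)^2$. With probability tending to one the posterior is proper and gives mass $1-o(1)$ to the set where
\[
k+|\Phi|+\cD(f)\lesssim R_n,\qquad\log(1/\delta)\lesssim\Lambda^4k/n+\log V.
\]
\end{Lemma}
\begin{proof}
For a set $I$ of indices let $\mathrm{RSS}_I=\min_h\sum_{t\in I}(y_t-U_t^Th)^2$. This is $\sum_Iy_t^2$ minus the squared length of a projection of $y$ of rank at most $r$. By \eqref{eq:mom},
\begin{equation}\label{eq:rss}
P_0\Big(\mathrm{RSS}_I<(1-s)\sum_{t\in I}\sigma_t^2\Big)\lesssim\frac1{s^2\,\#I},\qquad0<s<1.
\end{equation}

\step{Very small values of $f$.} Consider the blocks $\{t:\Lambda^2j^2<t\le\Lambda^2(j+1)^2\}$, $0\le j\le\sqrt{n/2}/\Lambda$, and their mirror images under $t\mapsto n+1-t$. By \eqref{eq:rss}, all of them have $\mathrm{RSS}\ge1$ with probability $1-O(1/\Lambda)$. Suppose that
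\begin{equation}\label{eq:deep}
\log(1/\delta)>C_0(\Lambda^4k/n+\log V)
\end{equation}
for a large constant $C_0$, and let $f(x)=\delta$ with $1/n\le x\le1-1/n$. On one of the blocks we have $(x_t-x)^2/(x(1-x))\lesssim\Lambda^4/n$. There Lemma~\ref{lem:bern}(b) gives $\bar f_t\le(V\delta)^{1/2}e^{C\Lambda^4k/n}\le\delta^{1/4}$. Hence $\cL(h,\bar f)\ge n\log\delta+\delta^{-1/4}$. Since $\delta\le n^{-C_0}$, Lemma~\ref{lem:end} yields $m(f)\le e^{-n^2}$.

\step{Upper bound for $m$.} Put $N=k+|\Phi|$ and $\cL_0=\sum_t(\log\sigma_t^2+1)=O(n)$. We claim that, uniformly in $(k,\Phi)$,
\begin{equation}\label{eq:mup}
2\log m(f)\le-\cL_0-c\,\cD(f)+n^{0.98}+o(1)N.
\end{equation}
We may assume that \eqref{eq:deep} fails. Split the indices into consecutive blocks of length $\asymp n^{0.1}$. Call a block $I$ regular if $x_t(1-x_t)\ge n^{-0.2}$ on it and $\mathrm{RSS}_I\ge(1-n^{-1/30})\sum_I\sigma_t^2$. By \eqref{eq:rss}, with probability tending to one all but $n^{0.97}$ indices lie in regular blocks. The other indices contribute at least $n^{0.97}\log\delta\ge-n^{0.975}-o(N)$ to $\cL(h,\bar f)$. The error term in Lemma~\ref{lem:end} is of smaller order.

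Let $N>n^{1.1}$, and let $\delta_1$ be the least $f_t$ over the regular blocks. On the block where it is attained, Lemma~\ref{lem:bern}(b) gives $f_t\le(V_1\delta_1)^{1/2}$ with $V_1=Ve^{Ckn^{-1.6}}$. So the regular blocks contribute at least
\[
n\log\min(1,\delta_1)+(V_1\delta_1)^{-1/2}\ge-n\log V_1-2n\log(2n)=-o(N).
\]
This proves \eqref{eq:mup}, because $|\cL_0|+\cD(f)=o(N)$.

Let $N\le n^{1.1}$. On a regular block $\varrho\gtrsim n^{-0.65}$ and $\log(V/f)\lesssim\Lambda^4n^{0.1}$. By Lemma~\ref{lem:bern}(b), $\log f$ oscillates there by at most $C\Lambda^4n^{-0.15}$. Hence the block contributes at least $\sum_I(\log f_t+(1-Cn^{-1/30})\sigma_t^2/f_t)$. Now \eqref{eq:mup} follows from $\log z+\sigma^2/z\ge\log\sigma^2+1+c\min\{1,(z-\sigma^2)^2\}$, valid for $\sigma^2\asymp1$.

\step{Conclusion.} By Lemmas~\ref{lem:bern}(d) and \ref{lem:move}(a), a ball of radius $\negl$ around $g$ has prior mass at least $p(k_1)e^{-n^{0.6}}$. Also $\cL(0,g)\le\cL_0+C\sum_t(g_t-\sigma_t^2)^2+O_P(\sqrt n)$. By \eqref{eq:mlow}, $\int m\,d\Pi\ge e^{-\cL_0/2-CR_n}$ with probability tending to one. We have $R_n\lesssim n\Lambda$, and $N$ has an exponential moment under the prior. The lemma follows by integrating \eqref{eq:mup}, and the bound $e^{-n^2}$ on the set \eqref{eq:deep}.
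\end{proof}

Let $f^\circ=Bv^\circ$ with $v_i^\circ=f_0(i/d)$, so that $\|f^\circ-f_0\|_\infty\lesssim k^{-a/2}$. Taking $g=f^\circ$ with $k_1=\lceil\sqrt n\rceil$, we may assume from now on that
\begin{equation}\label{eq:apriori}
k+|\Phi|+\cD(f)\le n^{1-\epsilon},\qquad\delta\ge n^{-C}.
\end{equation}
In particular $k/n\le\eta^{20}$ and $\max_iv_i\le n^2$.

\step{Small degrees.} Suppose $k<k_0$. By \eqref{eq:apriori}, $|f_t-\sigma_t^2|\le n^{-\epsilon/4}$ for all but $n^{1-\epsilon/2}$ indices. Fix one deterministic polynomial $g$ of degree less than $k_0$ with this property; if there is none, this case does not occur. By Markov's inequality, a polynomial of degree less than $k_0$ exceeds half its sup-norm on an interval of length $1/(4k_0^2)$. Such an interval contains far more than $2n^{1-\epsilon/2}$ indices. Hence $\|g\|_\infty\lesssim1$ and $\|f-g\|_\infty\le4n^{-\epsilon/4}$. Markov's inequality then gives $\|g'\|_\infty\lesssim n^{\epsilon/5}$ and $\|f'-g'\|_\infty\lesssim n^{-\epsilon/20}\le\eta$.

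Every $x$ is within $Cn^{-\epsilon/2}$ of a non-exceptional $x_t$, so $\|g-f_0\|_\infty\lesssim\eta$, and $s_g-s_{f_0}=O_P(\eta)$ by \eqref{eq:mom}. The function $1/f-1/g$ has sup-norm and total variation $O(\eta)$. Partial summation and Lemma~\ref{lem:max} give $\|s_f-s_g\|\lessapprox\eta$ uniformly in $f$. This proves \eqref{eq:goal} for $k<k_0$. In the rest of this section $k_0\le k\le n^{1-\epsilon}$.

\subsection{Localisation}
Group the values of $k$ into $O(\Lambda)$ classes according to $\bar k$, the least power of $4$ with $\bar k\ge k$. The following objects depend only on the class.

Put $L=\Lambda^{25}$ and $K=\lceil\bar k^{1/2}/L\rceil$. The points $\sin^2(\pi j/(2K))$, $0\le j\le K$, divide $[0,1]$ into \emph{cells} $J$. The $j$th cell from either end has length $\asymp j/K^2$ for $j\le(K+1)/2$, and the lengths of adjacent cells differ by a factor of at most $3$. Thus
\begin{equation}\label{eq:cells}
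Lw(x)\lesssim|J|\lesssim L^2w(x)\ \ (x\in J),\qquad\int_J\frac{dx}{w(x)}\lesssim L,\qquad\sum_J\frac1{n_J}\lesssim\frac kn.
\end{equation}
Let $J^+$ be the union of $J$ and its neighbours, and let $\Omega=\{x:\min(x,1-x)\ge\eta^2/\bar k\}$. Divide each $J\cap\Omega$ into intervals $Q$ of length $|Q|\asymp\varrho(x)/\Lambda^2$, $x\in Q$. There are $\lessapprox1$ of them in each cell, and $\eta^2n_J\lessapprox n_Q$ for $Q\subset J$. By Lemma~\ref{lem:bern}(b), a polynomial with coefficients in $[0,n^5]$ that is at least $n^{-C}$ on $\Omega$ has a logarithm of total variation $o(1)$ on each $Q$.

Let $\phi=Bu$ with $|u_i|\le n^5$, and put
\[
\|\phi\|_J=\sup_J|\phi|+|J|\sup_J|\phi'|,\qquad E_J=\sum_{t\in J}\phi_t^2,\qquad E_J^+=\sum_{t\in J^+}\phi_t^2.
\]
Lemma~\ref{lem:bern}(c), applied to each $Q$ and to subintervals of $J$ of length $\asymp w$, gives the following bounds up to additive terms $\negl$:
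\begin{equation}\label{eq:inverse}
\begin{gathered}
n_Q\sup_Q\phi^2\lesssim\Lambda^4\sum_{t\in Q}\phi_t^2,\qquad n_Q\min\big(1,\sup_Q\phi^2\big)\lesssim\Lambda^4\sum_{t\in Q}\min(1,\phi_t^2),\\
n_J\|\phi\|_J^2\lessapprox E_J,\qquad n_J\min\big(1,\sup_J\phi^2\big)\lessapprox\sum_{t\in J\cap\Omega}\min(1,\phi_t^2).
\end{gathered}
\end{equation}

Fix a Gevrey bump function $\chi:\mathbb R\to[0,1]$ that equals $1$ on $[-1/2,1/2]$, vanishes outside $[-0.55,0.55]$, and has Fourier transform $O(e^{-c\sqrt{|\zeta|}})$. Let $\chi_J$ be its affine rescaling that takes $[-1/2,1/2]$ to $J$. For a coefficient vector $u$ write $(\chi_Ju)_i=\chi_J(i/d)u_i$. Cutting off coefficients preserves their positivity. The next lemma shows that it nearly commutes with $B$, with an error controlled by $\phi$ rather than by $u$.

\begin{Lemma}\label{lem:comm}
Let $\phi=Bu$ with $|u_i|\le n^5$, and let $\psi=B(\chi_Ju)$. Then $\psi-\chi_J\phi=\negl$ outside $J^+$ and on $\{\min(x,1-x)\le2/k\}$. On each $Q\subset J^+$,
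\begin{equation}\label{eq:comm}
|\psi-\chi_J\phi|\lesssim\Lambda^7L^{-1}\sup_Q|\phi|+\negl.
\end{equation}
Consequently, for weights $\omega_t\asymp1$ and up to additive terms $\negl$,
\begin{equation}\label{eq:coerc}
\sum_{t\in J^+}\omega_t\phi_t\psi_t\ge cE_J-C\Lambda^{-1}E_J^+,\qquad\sum_t\psi_t^2\lesssim E_J^+.
\end{equation}
\end{Lemma}
\begin{proof}
At the points $x$ in the first assertion, $\chi_J$ is constant on the part of $[0,1]$ within distance $cLw(x)$ of $x$. So Lemma~\ref{lem:bern}(a) applies. For $x\in Q$ and $\zeta\in\mathbb C$ put
\[
M(\zeta)=\sum_ju_jB_j(x)e^{\zeta(j/d-x)}=e^{-\zeta x}\big(1-x+xe^{\zeta/d}\big)^d\,\phi\Big(\frac{xe^{\zeta/d}}{1-x+xe^{\zeta/d}}\Big).
\]
Let $|\zeta|\le\zeta_0:=\Lambda^{-7}/w(x)$. The factor in front of $\phi$ is bounded, by Lemma~\ref{lem:bern}(a). The argument of $\phi$ differs from $x$ by at most $Cx(1-x)\zeta_0/d\lesssim\Lambda^{-7}\varrho(x)$, which is less than $|Q|/\Lambda^4$. By Lemma~\ref{lem:bern}(c) and Schwarz's lemma,
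\[
|M(\zeta)-M(0)|\lesssim\frac{|\zeta|}{\zeta_0}\big(\sup_Q|\phi|+e^{-\Lambda^2}\big).
\]
Moreover $|M|\le n^5$ on the imaginary axis. Writing $\chi_J(z)=\int\hat\chi_J(\zeta)e^{\mathrm i\zeta z}d\zeta$, we have
\[
\psi(x)-\chi_J(x)\phi(x)=\int_{\mathbb R}\hat\chi_J(\zeta)e^{\mathrm i\zeta x}\big(M(\mathrm i\zeta)-M(0)\big)d\zeta .
\]
Since $|\hat\chi_J(\zeta)|\lesssim|J|e^{-c\sqrt{|J||\zeta|}}$ and $|J|\zeta_0\gtrsim L\Lambda^{-7}$, splitting the integral at $|\zeta|=\zeta_0$ proves \eqref{eq:comm}. With \eqref{eq:inverse} we get $\sum_t(\psi-\chi_J\phi)_t^2\lesssim\Lambda^{18}L^{-2}E_J^++\negl$, which implies \eqref{eq:coerc}.
\end{proof}

We shall use the following observation, obtained by looking at the cell where $E_J/n_J$ is largest. If $b\ge n^{-C}$, then
\begin{equation}\label{eq:absorb}
E_J\lesssim\Lambda^{-1}E_J^++b\,n_J\ \text{ for all }J\quad\Longrightarrow\quad\|\phi\|_\infty^2\lessapprox b.
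\end{equation}

\subsection{A deterministic centring}
When $a$ is small, $f$ is too far from $f_0$ for $s_f-s_{f_0}$ to be bounded uniformly over a ball around $f_0$. We therefore compare $f$ with the best approximation of the same degree.

Let $\rho_t(z)=\log z+\sigma_t^2/z$ for $|z-\sigma_t^2|\le\sigma_t^2/2$, extended by quadratics to a $C^2$ function on $\mathbb R$ with $\rho_t''\asymp1$. Let $g_k=Bv^*$ minimise $\sum_t\rho_t((Bv)_t)$ over $v\ge0$. Since $\sum_tB_i(x_t)\asymp n/k$, a minimiser exists, and comparison with $f^\circ$ gives $\sum_iv_i^*\lesssim k$. Put $q_t=\rho_t'(g_k(x_t))$ and $G_{i,e}=\sum_tq_tB_{i,e}(x_t)$. The optimality conditions are $G_{i,d}\ge0$ and $v_i^*G_{i,d}=0$. Hence
\begin{equation}\label{eq:kkt}
\sum_tq_t\,B\big(\chi_J(v-v^*)\big)(x_t)\ge0\qquad\text{for all }v\ge0.
\end{equation}

\begin{Lemma}\label{lem:centre}
We have $\|g_k-f_0\|_\infty\lessapprox\eta$. If $k<l$ are in the same class, then $\|g_k-g_l\|_\infty^2\lessapprox\eta(l-k)/k$.
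\end{Lemma}
\begin{proof}
Let $\phi=g_k-f^\circ$. Then $q_t=\omega_t\phi_t+O(\eta)$ with $\omega_t\asymp1$. By \eqref{eq:kkt} with $v=v^\circ$ and by \eqref{eq:coerc},
\[
E_J\lesssim\Lambda^{-1}E_J^++\eta(n_JE_J^+)^{1/2}+\negl\lesssim\Lambda^{-1}E_J^++\Lambda\eta^2n_J.
\]
The first claim follows from \eqref{eq:absorb}. In particular $|q_t|\lessapprox\eta$.

For the second claim put $\vartheta=\eta(l-k)/k$ and $d'=l-1$. With $z=j/(e+1)$ we have the identity
\[
B_{j,e+1}=(1-z)B_{j,e}+zB_{j-1,e}-R,\qquad R(x)=B_{j,e+1}(x)\frac{(x-z)^2}{x(1-x)}.
\]
Here $\int_0^1R=1/((e+1)(e+2))$. The binomial variance formula gives $0\le R\le1/(e+1)$, and $R$ has at most four monotone pieces. Thus $\sum_tR(x_t)\lesssim n/k^2$ for $d\le e<d'$. Induction on $e$ gives $G_{j,d'}\ge-C\Lambda^C\vartheta n/k$ for all $j$.

Write $B_{i,d}=\sum_jc_{ij}B_{j,d'}$, where $c_{ij}\ge0$ and $\sum_jc_{ij}=l/k\le4$. If $v_i^*>0$, then $\sum_jc_{ij}G_{j,d'}=0$, and therefore $\sum_jc_{ij}|G_{j,d'}|\lessapprox\vartheta n/k$. Let $v^\uparrow_j=\sum_iv_i^*c_{ij}$ and $v'_j$ be the coefficients of $g_k$ and $g_l$ in degree $d'$. Let $\psi=B(\chi_J(v^\uparrow-v'))$, formed in degree $d'$. Since $c_{ij}\le lB_{i,d}(j/d')$, we have $\chi_J(j/d')c_{ij}=\negl$ unless $i/d\in J^+$. Consequently
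\[
\sum_tq_t\psi_t=\sum_j\chi_J(j/d')(v_j^\uparrow-v_j')G_{j,d'}\lessapprox\vartheta\frac nk\Big(\sum_{i/d\in J^+}v_i^*+\sum_{j/d'\in J^+}v_j'\Big)+\negl\lessapprox\vartheta n_J.
\]
For the last step, note that the part of $g_k$ with $i/d\in J^+$ is bounded, and is $\negl$ outside $J^+$ and the cells adjacent to it. Its sum over $t$ is therefore $O(n_J)$, and the same holds for $g_l$. Subtract \eqref{eq:kkt} for $g_l$ with $v=v^\uparrow$. This gives $\sum_t\omega_t\phi_t\psi_t\lessapprox\vartheta n_J$ for $\phi=g_k-g_l$ and some $\omega_t\asymp1$. Now apply \eqref{eq:coerc} and \eqref{eq:absorb}.
\end{proof}

\subsection{Local posterior contraction}
\step{Step 1: bounds on the noise.} Let $\mathcal G_0=[0,1]$. For $j\ge1$ let $\mathcal G_j$ be what remains after removing the first and the last $2^{j-1}$ cells. For a set $\mathcal G$, let $U^{\mathcal G}$ be a matrix whose columns form an orthonormal basis of the column space of $(U_t^T)_{t\in\mathcal G}$, with $U^{\mathcal G_0}=U$. With $I'$ ranging over the runs of consecutive indices in $J$ and in $I$ respectively, put
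\[
\nu_J=\frac1{n_J}\max_{I'}\Big|\sum_{t\in I'}\xi_t\Big|,\qquad W(I,\mathcal G)=\max_{I'}\Big\|\sum_{t\in I'}U_t^{\mathcal G}y_t\Big\|,\qquad s_f^{\mathcal G}=\sum_{t\in\mathcal G}\frac{U_t^{\mathcal G}y_t}{f_t}.
\]
With probability tending to one, for all classes and all $\mathcal G\in\{\mathcal G_0,\mathcal G_1,\dots\}$,
\begin{gather}
\sum_J\nu_J^2+\sum_J\sum_{Q\subset J}\frac{W(Q,Q)^2}{n_J}\lessapprox\frac kn,\qquad\sum_{t\notin\Omega}y_t^2\lessapprox\frac{\eta^2n}k,\label{eq:N1}\\
\sum_{J\subset\mathcal G}W(J,\mathcal G)^2+\|s_{f_0}^{\mathcal G}\|^2\lessapprox1,\qquad\max_k\|s_{g_k}^{\mathcal G}-s_{f_0}^{\mathcal G}\|^2\lessapprox\eta.\label{eq:N2}
\end{gather}
Indeed, these bounds hold in expectation by \eqref{eq:mom}, \eqref{eq:cells} and Lemma~\ref{lem:max}. For the last one, Lemma~\ref{lem:centre} gives $\E\|s^{\mathcal G}_{g_k}-s^{\mathcal G}_{g_l}\|^2\lessapprox\eta|k-l|/\bar k$, so Lemma~\ref{lem:max} applies in the variable $k$. Markov's inequality and a union bound over the $O(\Lambda^2)$ choices cost only a power of $\Lambda$. By \eqref{eq:N1}, $\nu_J\lessapprox\eta^{10}$ and
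\begin{equation}\label{eq:rssQ}
\mathrm{RSS}_Q\ge\sum_{t\in Q}\sigma_t^2-\nu_Jn_J-W(Q,Q)^2\gtrsim n_Q\qquad(Q\subset J).
\end{equation}

In Steps 2 and 3 we apply Lemma~\ref{lem:move}(b) to $O(n)$ deterministic moves for each $k$. Outside a set of posterior probability $o(1)$ its conclusion holds for all of them. Fix such an $f$ satisfying \eqref{eq:apriori}. The rest of the argument is deterministic.

\step{Step 2: a lower bound on $f$.} We claim that
\begin{equation}\label{eq:low}
\frac1{f(x)}\lesssim\Lambda^5\frac{w(x)}{\varrho(x)}\lesssim\Lambda^5\Big(1+\frac1{kx(1-x)}\Big),\qquad x\in\Omega.
\end{equation}
Let $x\in Q$, and let $i$ maximise $B_i(x)$, so that $kB_i(x)\ge1$. Lemma~\ref{lem:move}(b) gives $f^\dagger\ge f+k(B_i+B_0+B_d)$, with equality up to $\negl$, such that $m(f^\dagger)\le e^{C\Lambda^2}m(f)$. Note that $f_t^\dagger\ge\bar f_t$ for all $t$. Let $\hat h$ minimise $\cL(\cdot,\bar f)$. Lemma~\ref{lem:end} and \eqref{eq:mlow} give
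\[
\sum_t(y_t-U_t^T\hat h)^2\Big(\frac1{\bar f_t}-\frac1{f_t^\dagger}\Big)\le\sum_t\log\frac{f_t^\dagger}{\bar f_t}+C\Lambda^2\lesssim\Lambda^3nw(x).
\]
The last inequality holds because each logarithm is $O(\Lambda)$ and, by Lemma~\ref{lem:bern}(a), is at most $1/n$ unless $x_t$ is within $C\Lambda^2w(x)$ of $x$, $0$ or $1$. We have $f^\dagger\ge1/2$ on $Q$. So if $f(x)\le1/10$, the left side is $\gtrsim n_Q/f(x)$ by \eqref{eq:rssQ}. Since $n_Q\asymp n\varrho(x)/\Lambda^2$, this proves \eqref{eq:low}.

\step{Step 3: $f$ is almost locally optimal.} Put $g=g_k$, $\phi=f-g$ and
\[
\cL_\Omega(f)=\sum_{t\in\Omega}\Big(\log f_t+\frac{y_t^2}{f_t}\Big),\qquad H_I=\sup_h\sum_{t\in I}\frac{2y_tU_t^Th-(U_t^Th)^2}{f_t},\qquad T=H_\Omega+\frac{\eta n}k.
\]
The term $H_\Omega$ is the gain from fitting the regression. It will be bounded in Step 6. For a cell $J$ and $s\in\{1/2,1/\Lambda\}$ let $\psi=B(\chi_J(v-v^*))$ and $f^\sharp=f-s\psi$. Then $f^\sharp$ has nonnegative coefficients and $f^\sharp\ge f/2$. We claim that
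\begin{equation}\label{eq:opt}
\cL_\Omega(f)-\cL_\Omega(f^\sharp)\lessapprox T.
\end{equation}
By Lemma~\ref{lem:bern}(d) and \eqref{eq:cells}, $s\chi_Jv^*$ can be replaced by a vector with $\lessapprox1$ nonzero entries. Lemma~\ref{lem:move}(b) then gives $f^\dagger=f^\sharp+\eta(B_0+B_d)+\negl$ with $\log(m(f^\dagger)/m(f))\lessapprox1$. There are $O(\eta^2n/k)$ indices outside $\Omega$, so Lemma~\ref{lem:end} yields
\[
2\log m(f)\le-\cL_\Omega(f)+H_\Omega+C\Lambda\eta^2n/k.
\]
Outside $\Omega$ we have $\eta/2\le f^\dagger\le n^3$. By \eqref{eq:N1}, these indices contribute $\lessapprox\eta n/k$ to $\cL(0,f^\dagger)$. By \eqref{eq:low},
\[
\cL_\Omega(f^\dagger)-\cL_\Omega(f^\sharp)\le\sum_{t\in\Omega}\frac{2\eta(B_0+B_d)(x_t)}{f_t}+\negl\lessapprox\frac{\eta n}k.
\]
Now \eqref{eq:mlow} with $h=0$ proves \eqref{eq:opt}. The indices outside $J^+$ contribute $\negl$ to its left side.

\step{Step 4: a rough uniform bound.} Call $J$ \emph{good} if $T\le\eta^{1/2}n_J$. We show that
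\begin{equation}\label{eq:rough}
\sup_{J^+}|\phi|\le1/\Lambda\qquad\text{for every good }J.
\end{equation}
Take any cell $J$ and $s=1/2$, and let $\tilde\rho_t(z)=\log z+g_t/z$. We replace $y_t^2$ by $g_t$ in \eqref{eq:opt}. The difference $\sigma_t^2-g_t$ costs $\lessapprox\eta\sum_{J^+\cap\Omega}1/f_t\lessapprox\eta n_J$, by \eqref{eq:low}. The noise $\xi_t$ costs $\lessapprox\eta^{-2}\eta^{10}n_J$, by partial summation on each $Q$. Thus
\[
\sum_{t\in J^+\cap\Omega}\big(\tilde\rho_t(f_t)-\tilde\rho_t(f_t^\sharp)\big)\lessapprox T+\eta n_J.
\]
Let $f^\flat=f-\chi_J\phi/2$. The function $\tilde\rho_t$ is monotone on each side of $g_t$, so $\tilde\rho_t(f_t)-\tilde\rho_t(f_t^\flat)\ge0$. On $J$, where $f^\flat=(f+g)/2$, this difference is $\gtrsim\min(1,\phi_t^2)$.

By Lemma~\ref{lem:comm}, $f^\sharp-f^\flat=\negl$ except on intervals $Q$ on which $\min(x,1-x)\ge1/k$. On such a $Q$, \eqref{eq:low} gives $\sup_Q|\phi|/\inf_Qf\lesssim\Lambda^5\min(1,\sup_Q|\phi|)$. Since $\tilde\rho_t'(z)=(z-g_t)/z^2$ and $f^\sharp,f^\flat\ge f/2$, \eqref{eq:comm} yields
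\[
|\tilde\rho_t(f_t^\sharp)-\tilde\rho_t(f_t^\flat)|\lesssim\Lambda^{17}L^{-1}\min\big(1,\sup_Q\phi^2\big)+\negl,\qquad t\in Q.
\]
Put $A_J=n_J^{-1}\sum_{t\in J\cap\Omega}\min(1,\phi_t^2)\le1$. By \eqref{eq:inverse} and $\Lambda^{21}/L=\Lambda^{-4}$,
\[
A_J\le\Lambda^{-1}\max_{J'\subset J^+}A_{J'}+C\Lambda^C(T/n_J+\eta).
\]
Iterating this a fixed number $j$ of times gives $A_J\le\Lambda^{-j}+C_j\Lambda^C(T/n_J+\eta)$. For $j$ large, the last bound in \eqref{eq:inverse} implies \eqref{eq:rough}.

\step{Step 5: the energy estimate.} Let $J$ be good and $s=1/\Lambda$. On $J^+$ we have $|\psi|\le\max(f,g)\lesssim1$. So $f_t$, $f_t^\sharp$ and $g_t$ lie in the range where $\rho_t(z)=\log z+\sigma_t^2/z$. The indices in $J^+\setminus\Omega$ can be included in \eqref{eq:opt} at a cost $\lessapprox\eta^2n/k$. Hence
\[
\sum_{t\in J^+}\big(\rho_t(f_t)-\rho_t(f_t^\sharp)\big)\lessapprox T+\Big|\sum_{t\in J^+}\frac{\xi_t\psi_t}{f_tf_t^\sharp}\Big|.
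\]
The summand on the left is at least $s(q_t+\omega_t\phi_t)\psi_t-Cs^2\psi_t^2$ with $\omega_t\asymp1$. By \eqref{eq:kkt} and \eqref{eq:coerc}, the left side is at least $s(cE_J-C\Lambda^{-1}E_J^+)-\negl$. Put $\bar\nu_J=\max_{J'\subset J^+}\nu_{J'}$. By partial summation, \eqref{eq:inverse} and \eqref{eq:coerc}, the noise term is $\lessapprox\bar\nu_J(n_JE_J^+)^{1/2}+\negl$. Therefore
\[
E_J\lesssim\Lambda^{-1}E_J^++\Lambda^C(T+\bar\nu_J^2n_J).
\]
Suppose that $\mathcal G\in\{\mathcal G_0,\mathcal G_1,\dots\}$ consists of good cells. Divide by $n_J$, sum over $J\subset\mathcal G$, and absorb the first term on the right. The at most two cells adjacent to $\mathcal G$ contribute $O(1)$, by \eqref{eq:rough}. Using \eqref{eq:cells}, \eqref{eq:inverse} and \eqref{eq:N1}, we obtain
\begin{equation}\label{eq:energy}
\sum_{J\subset\mathcal G}\|\phi\|_J^2\lessapprox\frac{Tk}n+1_{\{\mathcal G\ne\mathcal G_0\}}.
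\end{equation}
On good cells $\|1/f-1/g\|_J\lessapprox\|\phi\|_J$. Partial summation on each cell, the Cauchy-Schwarz inequality and \eqref{eq:N2} then give
\begin{equation}\label{eq:score}
\|s_f^{\mathcal G}-s_{f_0}^{\mathcal G}\|^2\lessapprox\eta+\frac{Tk}n+1_{\{\mathcal G\ne\mathcal G_0\}}.
\end{equation}

\step{Step 6: bounding $T$.} Let $\mathcal G$ be the largest of $\mathcal G_1,\mathcal G_2,\dots$ all of whose cells satisfy $n_J\ge T/\eta^2$; it may be empty. Its cells are good and lie in $\Omega$. Every other cell has $n_J\lessapprox T/\eta^2$. This holds because cell sizes grow linearly from the ends, and the two end cells have $n_J\lessapprox n/k\le T/\eta$.

Splitting the supremum gives $H_\Omega\le H_{\mathcal G}+\sum_{Q\not\subset\mathcal G}H_Q$. Since $f\asymp1$ on $\mathcal G$, \eqref{eq:N2} and \eqref{eq:score} give $H_{\mathcal G}\lesssim\|s_f^{\mathcal G}\|^2\lessapprox1+Tk/n$. By partial summation and \eqref{eq:low},
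\[
H_Q\le\|s_f^Q\|^2\sup_Qf\lesssim W(Q,Q)^2\sup_Q(1/f)\lessapprox\eta^{-2}W(Q,Q)^2.
\]
Now \eqref{eq:N1} and $k/n\le\eta^{20}$ yield
\[
H_\Omega\lessapprox1+\eta^{-4}Tk/n\le1+\eta^{16}T.
\]
Since $T=H_\Omega+\eta n/k$ and $\eta n/k\ge\eta^{-19}$, it follows that $T\le2\eta n/k$. So every cell is good. Taking $\mathcal G=\mathcal G_0$ in \eqref{eq:energy} and \eqref{eq:score}, and using Lemma~\ref{lem:centre}, we obtain \eqref{eq:goal}. This completes the proof of Theorem~\ref{thm:main}.\qed

\section{Proofs of Theorems~\ref{thm:counter}--\ref{thm:second}}\label{sec:other}
We keep the notation and the rescaling of Section~\ref{sec:proof}.

\subsection{Proof of Theorem~\ref{thm:counter}}
We force the posterior degree to be of order $n$. The likelihood near frequency zero is then too weak to overcome the preference of the Gamma process for tiny coefficients.

Let $b_l=1/(4\,l!)$ and $m_l=\lceil b_l^2\sqrt{n_l}\rceil$, and define
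\[
f_0(x)=1+\sum_{l\ge1}b_l\cos(\pi m_lx).
\]
Then $1/2\le f_0\le3/2$ and the autocovariances are absolutely summable. For $n=n_l$ the columns of the design are $\sqrt n$ times the rows of $F_n$ with index in $\mathcal T=\{1,t_1,t_2,t_3\}$, where $t_1,t_2,t_3$ are even numbers chosen below that depend only on $l$. For other $n$ take any design of this form. All bounds below are uniform over Gaussian series with $1/2\le f_0\le3/2$. We can therefore choose the $n_l$ inductively, each as large as needed in terms of $l$ and $n_{l-1}$. Limits are taken as $l\to\infty$ with $n=n_l$.

\step{The degree is large.} Let $f^{(l)}$ be the $l$th partial sum of $f_0$. Since $\sum_{j>l}b_j=o(b_l)$ and $f^{(l)}$ has Lipschitz constant $O(\sqrt n)$, we have $\sigma_t^2=f^{(l)}(x_t)+o(b_l)$. Let $g$ be the Bernstein approximation of $f^{(l)}$ with $k_1=\lceil b_l^3n\rceil$ coefficients. Its error is $\lesssim\|(f^{(l)})''\|_\infty/k_1=o(b_l)$. Lemma~\ref{lem:global} applies with $R_n=o(b_l^2n)$. So the posterior concentrates where $k\le n$ and $|f_t-f^{(l)}(x_t)|\le b_l/10$ for all but $o(n)$ indices.

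For such an $f$ there are non-exceptional points $x<x'<x''$ in $[1/4,3/4]$, with $x''-x\lesssim1/m_l$, at which $\cos(\pi m_l\,\cdot)$ is respectively $\le-1/2$, $\ge1/2$ and $\le-1/2$. Hence $\log f(x')\ge\max\{\log f(x),\log f(x'')\}+cb_l$. On the other hand, $\log f-d\log(1-x)$ is a convex function of $\log(x/(1-x))$. In this variable $\log f$ therefore has second derivative at least $-d/4$. It follows that $k/m_l^2\gtrsim b_l$. Thus $\Pi_n(b_l^6n\le k\le n)\to1$ in probability.

\step{A large degree is incompatible with consistency.} Fix $k\in[b_l^6n,n]$, and let $C_l$ denote constants depending only on $l$ and the prior. Put $z=dx/(1-x)$, so that $z_t\ge t/C_l$ for $t\ge2$, and $z_t\le2t$ for $t\le n/2$. Write
\[
P(z)=\frac{f(x)}{(1-x)^d}=(1+z/d)^df(x)=\sum_ic_iz^i,\qquad c_i=v_i\binom did^{-i}\ge0.
\]
Let $\mathcal E$ be the event that $1/4\le f_t\le4$ for all $t\in\mathcal T$. Choose $t_1$ so that $z_{t_1}\ge5$, and let $t_2=2t_1$. On $\mathcal E$ we have $c_0\le4$, $P(z_{t_1})\ge30$ and $P(z_{t_2})\le C_l$. Since $z_{t_2}\ge2z_{t_1}$, there is $j=j(l)$ with $\sum_{i>j}c_iz_{t_1}^i\le1$. So $P_*(z)=\sum_{1\le i\le j}c_iz^i$ satisfies $P_*(z_{t_1})\ge4$, and $v_1,\dots,v_j\le C_l$.

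On $\mathcal E$ we also have $P(z_{t_3})\ge e^{z_{t_3}}/5$ and $\sum_{i\le j+1}c_iz_{t_3}^i\le C_lz_{t_3}^{j+1}$, where the last constant does not depend on $t_3$. Choose $t_3$ so large that the terms of degree at least $j+2$ make up half of $P(z_{t_3})$. Then
\[
\frac{4+P_*(z)}{P(z)}\le4\Big(\frac{z_{t_3}}z\Big)^2\qquad\text{for }z\ge z_{t_3}.
\]

Obtain $f^\dagger$ from $f\in\mathcal E$ by doubling $v_1,\dots,v_j$ and replacing $v_0$ by any number in $[0,4]$. Then $f_t^\dagger\ge f_t$ for $t\ge t_1$, and $f_t^\dagger\ge1/C_l$ for $2\le t<t_1$. Moreover $f^\dagger/f\le1+(4+P_*)/P\le18$, so the last display gives $\sum_t\log^+(f_t^\dagger/f_t)\le C_l$. For our design $m(f)$ is proportional to $\prod_{t\notin\mathcal T}\nd(y_t;f_t)$. Hence
\[
m(f)\le Y\,m(f^\dagger),\qquad Y=\exp\Big(C_l+C_l\sum_{t<t_1}y_t^2\Big).
\]
The intervals on which $\Phi$ is doubled carry mass at most $C_l/k$. By \eqref{eq:quasi}, doubling changes the prior by a density of at most $2$ on the image of $\mathcal E$. The coefficient $v_0$ is a priori independent of the others, and
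\[
\Pi(v_0\ge1/4\,|\,k)\lesssim\E(1-e^{-v_0})\le\int_{I_{1,k}}\alpha\log(1+2\pi k/\beta)\,d\omega\lesssim\Lambda/k.
\]
Averaging the new value of $v_0$ over its prior conditioned on $[0,4]$, we conclude that
\[
\Pi_n(\mathcal E\,|\,k)\le2Y\,\frac{\Pi(v_0\ge1/4\,|\,k)}{\Pi(v_0\le4\,|\,k)}\le\frac{C_lY\Lambda}n.
\]
If $n_l$ grows fast enough, $\Pi_n(\mathcal E)\to0$ in probability.

\step{Conclusion.} Given $f$, the posterior of $h$ is $N(y_{\mathcal T},\operatorname{diag}(f_t)_{t\in\mathcal T})$. If \eqref{eq:bvm} held, comparing characteristic functions would give $\int e^{-sf_t}d\Pi_n-e^{-sf_0(x_t)}\to0$ in probability for $s=1,2$ and $t\in\mathcal T$. Each such $f_t$ would then concentrate at $f_0(x_t)$. This would force $\Pi_n(\mathcal E)\to1$, a contradiction.\qed

\subsection{Proof of Theorem~\ref{thm:trunc}}
As before, it suffices to treat the flat prior. Let $\phi=\sum_{j\ge0}c_j\cos(\pi j\,\cdot)$ have bounded Lipschitz norm. H\"older's and Parseval's inequalities give $\sum_j(1+j)^{3/2}c_j^2\lesssim\|\phi\|_\infty^{1/2}$. By the Cauchy-Schwarz inequality,
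\[
\Big\|\sum_tU_ty_t\phi_t\Big\|^2\lesssim\|\phi\|_\infty^{1/2}\sum_{j\ge0}(1+j)^{-3/2}\Big\|\sum_tU_ty_t\cos(\pi jx_t)\Big\|^2.
\]
The last sum has bounded expectation because $f_0$ is bounded. Thus, uniformly on $\mathcal C_{\tau_0,\tau_1}$, we have $\|s_f-s_{f_0}\|\le O_P(1)\|f-f_0\|_\infty^{1/4}$ and $2\log m(f)=-\cL(0,f)+O_P(1)$. It remains to prove sup-norm consistency, for which we use the compactness argument of \citet{Tang}.

The quantity $n^{-1}\sum_ty_t^2\cos(\pi jx_t)$ is the circular sample autocovariance at lag $j$, and it converges to $\gamma_0(j)$ by ergodicity. By the theorems of Weierstrass and Arzel\`a-Ascoli, $n^{-1}\cL(0,f)\to\int_0^1(\log f+f_0/f)$ in probability, uniformly on $\mathcal C_{\tau_0,\tau_1}$. On the compact closure of this set the limit is continuous and has the unique minimiser $f_0$. The Bernstein approximations of $f_0$ preserve its bounds and its Lipschitz constant, and small perturbations of their coefficients have positive prior probability. So every neighbourhood of $f_0$ in $\mathcal C_{\tau_0,\tau_1}$ has positive prior mass, and consistency follows.\qed

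\subsection{Proof of Theorem~\ref{thm:second}}
Let $O_n=X_n(X_n^TX_n)^{-1/2}$ and let $C_n=F_n^TD_{n,0}F_n$, a circulant matrix. The eigenvalues of $C_n$ and $\Sigma_n$ are $\asymp1$. Second-order correctness is therefore equivalent to
\begin{equation}\label{eq:so}
O_n^TC_n^{-1}(\Sigma_n-C_n)C_n^{-1}O_n\to0.
\end{equation}
Let $P_j$ be the projection onto the first and last $j$ coordinates. Condition \eqref{eq:lev} says that $P_jO_n\to0$ for every $j$.

Approximate $f_0$ and $1/f_0$ uniformly within $\varepsilon$ by cosine polynomials of degree $j$. In operator norm, $C_n^{-1}$ is then within $\varepsilon$ of a circulant of bandwidth $j$, and $\Sigma_n-C_n$ is within $2\varepsilon$ of a matrix supported in two $j\times j$ corners. Hence
\[
\|(\Sigma_n-C_n)C_n^{-1}O_n\|\lesssim\varepsilon+\|P_{2j}O_n\|.
\]
So \eqref{eq:lev} implies \eqref{eq:so}. It also implies $(\Sigma_n^{-1}-C_n^{-1})O_n\to0$, which proves (b). Part (c) is now immediate for Gaussian errors. Under Noether's condition, the banded approximation shows that the entries of $C_n^{-1}O_n$ tend to zero uniformly, and the central limit theorem in Example~\ref{ex:lin} applies.

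For the converse we extend the AR(1) computation of \citet[Example~4]{KMMT} to all lags. Take $e_t=\varsigma e_{t-j}+\varepsilon_t$ with unit innovation variance. Let $S_j$ exchange the coordinates $t$ and $n-j+t$ for $t\le j$, and annihilate the others. For large $n$ we have $C_n^{-1}=\Sigma_n^{-1}+A$ with $A=\varsigma^2P_j-\varsigma S_j$, and $P_j\Sigma_nP_j=P_j/(1-\varsigma^2)+o(1)$. Thus
\[
C_n^{-1}(\Sigma_n-C_n)C_n^{-1}=A+A\Sigma_nA=\frac{2\varsigma^2P_j-\varsigma(1+\varsigma^2)S_j}{1-\varsigma^2}+o(1).
\]
If \eqref{eq:so} holds for both $\varsigma=1/2$ and $\varsigma=-1/2$, adding the two relations gives $O_n^TP_jO_n\to0$.\qed

\section{Discussion}\label{sec:disc}
The BvM theorem for the regression coefficients holds for the Bernstein-Gamma prior without truncation, for non-Gaussian errors and for every H\"older exponent. It can fail when the spectral density is only continuous. Whether the posterior covariance is correct for all spectral densities is decided by the leverages at the ends of the sample.

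We have not located the critical modulus of continuity between Theorems~\ref{thm:main} and~\ref{thm:counter}. The counterexample uses a flat prior and regressors that depend on $n$, and we have not proved that the failure also occurs for the model with only a mean. The sup-norm rate in Theorem~\ref{thm:main} has not been optimised. A growing number of regressors, and spectral densities with zeros or poles, are not covered.

\appendix
\section{Technical lemmas}\label{sec:tech}
We use Markov's inequality for polynomials: if $p$ has degree at most $q$, then $\sup_I|p'|\le2q^2|I|^{-1}\sup_I|p|$ on every interval $I$.

\begin{Lemma}\label{lem:bern}
Let $x\in[0,1]$.
\begin{enumerate}[label=(\alph*)]
\item For $s\ge0$, the sum of $B_i(x)$ over $|i-dx|>s\,kw(x)$ is at most $2e^{-cs}$.
\item Let $f=Bv$ with $0\le v_i\le V/e$ and $v\neq0$, and let $0<x<1$. For $x'\in[0,1]$,
\[
f(x')^2\le Vf(x)\exp\Big(\frac{k(x'-x)^2}{x(1-x)}\Big),\qquad|(\log f)'(x)|\lesssim\frac{\log(V/f(x))}{\varrho(x)}.
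\]
\item Let $\phi=Bu$ with $|u_i|\le n^5$. Let $Q\ni x$ be a subinterval of $[0,1]$ with $|Q|\le w(x)/8$, and put $M_Q=\sup_Q|\phi|+e^{-\Lambda^2}$. Then $|\phi(z)|\lesssim M_Q$ for all complex $z$ within $|Q|/\Lambda^4$ of $Q$. Hence $|\phi'|\lesssim\Lambda^4M_Q/|Q|$ on $Q$, and $|\phi|+e^{-\Lambda^2}\ge M_Q/2$ on a subinterval of length $\gtrsim|Q|/\Lambda^4$.
\item Let $u\ge0$ with $\sum_iu_i\lesssim n$. Let $I$ be an interval outside which every $B_i$ with $u_i>0$ is $\negl$. There is $u'\ge0$ with $\sum_iu_i'=\sum_iu_i$ and $\|Bu-Bu'\|_\infty=\negl$ that has $\lessapprox1+\int_Idx/w(x)\lesssim\sqrt k$ nonzero entries.
\end{enumerate}
\end{Lemma}
\begin{proof}
(a) is Bernstein's inequality for the binomial distribution.

(b) The first bound follows from the Cauchy-Schwarz inequality and the identity $\sum_iB_i(x')^2/B_i(x)=(1+(x'-x)^2/(x(1-x)))^d$. For the second, write $x(1-x)f'(x)=\sum_i(i-dx)v_iB_i(x)$ and split the sum at $|i-dx|=Ckw(x)\log(V/f(x))$. By (a) it is $\lesssim kw(x)f(x)\log(V/f(x))$. Finally, $kw(x)/(x(1-x))\lesssim1/\varrho(x)$.

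(c) For complex $z$ with $|z-x|\le w(x)$ we have $\sum_i|B_i(z)|=(|z|+|1-z|)^d\lesssim1$. Indeed, if $x(1-x)\le36/k$, then $|z|+|1-z|\le1+2w(x)\le1+C/k$. Otherwise
\[
|z|+|1-z|\le1+\frac{(\Im z)^2}{2\Re z(1-\Re z)}\le1+C/k.
\]
By Cauchy's estimates, the Taylor polynomial $p$ of $\phi$ at $x$ of degree $\lceil\Lambda^2\rceil$ is within $e^{-\Lambda^2}$ of $\phi$ on $|z-x|\le w(x)/4$. Markov's inequality gives $\sup_Q|p^{(j)}|\le(C\Lambda^4/|Q|)^jM_Q$. Expanding $p$ at the point of $Q$ nearest to $z$ proves the bound on $\phi(z)$. The bound on $\phi'$ follows by Cauchy's estimate, and it implies the last claim.

(d) Cover $I$ by $\lesssim1+\int_Idx/w(x)$ intervals $[x-w(x)/4,x+w(x)/4]$. By Carath\'eodory's theorem there is $u'\ge0$, supported within the support of $u$, that has the same sum as $u$ and gives the same Taylor coefficients up to order $\lceil\Lambda^2\rceil$ at all the centres. Its number of nonzero entries is at most the number of these constraints. The error bound follows as in (c).
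\end{proof}

\begin{Lemma}\label{lem:move}
Let Assumption~\ref{ass:prior} hold and $k\le n$. Let $s\in[1/2,1]^k$ and $u\in[0,\infty)^k$ be deterministic, with $\sum_iu_i\lesssim k$ and at most $M\ge1$ nonzero entries in $u$.
\begin{enumerate}[label=(\alph*)]
\item $\Pi\big(\|f-Bu\|_\infty\le n^2e^{-\Lambda^2}\,\big|\,k\big)\ge e^{-CM\Lambda^2}$.
\item Suppose the posterior is proper. Given $k$, outside a set of posterior probability $e^{-\Lambda^2}$, for every $\Phi$ with $|\Phi|\le n$ there is $v^\dagger$ such that
\[
0\le v_i^\dagger-s_iv_i-u_i\le n^2e^{-\Lambda^2}\ \text{ for all }i,\qquad m(Bv^\dagger)\le e^{CM\Lambda^2}m(Bv).
\]
\end{enumerate}
\end{Lemma}
\begin{proof}
Multiplying $\Phi$ by a positive step function $s(\omega)$ gives the Gamma process with rate $\beta/s$. Comparing Laplace functionals, as in \citet{TVY}, shows that its law has the density
\begin{equation}\label{eq:quasi}
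\exp\Big(-\int\alpha\log s\,d\omega-\int\beta\,(1/s-1)\,d\Phi\Big)
\end{equation}
with respect to the prior. For $1/2\le s\le1$ this is bounded by a constant.

Let $\mathcal N$ be the Poisson process of the atoms of $\Phi$, and let $\mu$ be its intensity. For $u_i>0$ let $A_i$ be the set of atoms located in $I_{i+1,k}$ with mass in $u_i/(2\pi k)+[e^{-\Lambda^2},2e^{-\Lambda^2}]$. These masses are bounded, so $\mu(A_i)\ge e^{-2\Lambda^2}$. Also $\mathcal N(A_i)\le|\Phi|e^{\Lambda^2}$. Add to $\mathcal N$ one independent point from each normalised measure $\mu|_{A_i}$. By the multivariate Mecke formula \citep[Chapter~4]{LP}, the resulting law has density $\prod_i\mathcal N(A_i)/\mu(A_i)$ with respect to the original one.

Let $\Phi^\dagger$ be obtained by first multiplying by $s_i$ on $I_{i+1,k}$ and then adding these atoms. Its coefficients satisfy the first inequality in (b). On $\{|\Phi^\dagger|\le2n\}$ its law has density at most $e^{C_1M\Lambda^2}$ with respect to the prior. The variable $|\Phi|$ is stochastically dominated by a fixed Gamma variable, so $\Pi(|\Phi|\le e^{-\Lambda^2})\ge e^{-C\Lambda^2}$. Mapping this event forward proves (a).

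For (b), let $\mathcal B$ be the set of $\Phi$ with $|\Phi|\le n$ for which $m(Bv^\dagger)>e^{(C_1M+1)\Lambda^2}m(Bv)$ almost surely with respect to the added atoms. Then
\[
\int_{\mathcal B}m\,d\Pi(\cdot|k)\le e^{-(C_1M+1)\Lambda^2}\,\E\big[m(Bv^\dagger)1_{\{|\Phi^\dagger|\le2n\}}\big]\le e^{-\Lambda^2}\int m\,d\Pi(\cdot|k).\qedhere
\]
\end{proof}

The last lemma is the Rademacher-Menshov inequality.

\begin{Lemma}\label{lem:max}
Let $S_0,\dots,S_N$, $N\le n$, be random vectors with $\E\|S_j-S_i\|^2\le\sum_{i<t\le j}\mu_t$ for all $i<j$. Then $\E\max_{i<j}\|S_j-S_i\|^2\lesssim\Lambda^2\sum_t\mu_t$.
\end{Lemma}
\begin{proof}
Each interval $(i,j]$ is a disjoint union of $O(\Lambda)$ dyadic intervals. By the Cauchy-Schwarz inequality, the maximum is at most $C\Lambda$ times the sum of the squared increments over all dyadic intervals. Each of the $O(\Lambda)$ levels contributes at most $\sum_t\mu_t$ in expectation.
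\end{proof}

\end{document}
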